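# A Short Regret Analysis for Revenue Management with Add-on Discounts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of a retailer who prices core and supportive products, chooses add-on discounts, and learns demand from sales. Simchi-Levi, Sun and Zhang proposed the algorithm UCB-Add-On for this problem and bounded its regret by $O\big(NM\hat p\,(\lambda^{-1}\sqrt{UT\log T}+\varepsilon\sqrt T)\big)$, where $\lambda$ is the smallest probability of nonzero primary demand. We give a short proof of this theorem for the same algorithm. One identity expresses revenue errors through parameter errors, and one count of the periods with a large error handles every type of parameter. The only outside result used is Hoeffding's inequality. The proof gives explicit constants and removes the factor $1/\lambda$.

**Keywords:** revenue management, add-on discount, online learning, regret analysis

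## 1. Introduction

A store that sells game consoles can offer a few games at a reduced price to anyone who buys a console. Such *add-on discounts* link the pricing of the $N$ *core* products to that of the $M$ *supportive* products, because a cheaper console brings more customers to the add-on offers. They also affect what the store can learn. An add-on offer is tested only when a core product is sold, so a period may produce several observations of it or none.

Simchi-Levi et al. (2020) formulated this problem and proposed the learning algorithm UCB-Add-On. Their main theorem (Theorem 2 in the arXiv version, to which all our comparisons refer) states that

$$
\mathrm{Regret}(T)\le O\Big(NM\hat p\,\big(\lambda^{-1}\sqrt{UT\log T}+\varepsilon\sqrt T\big)\Big). \tag{1}
$$

Here $\hat p$ is the largest price, $U$ is the size of the largest price set, $\varepsilon$ controls the accuracy of the optimization subroutine, and $\lambda\le1$ is the smallest probability of nonzero primary demand.

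A proof has to handle confidence bounds that occasionally fail, estimates that stay frozen for long episodes, and add-on observations that arrive in random batches. All three become easy if we ask how *many* periods have an error above a given level.

**Our Contributions.**

- We prove (1) from first principles, including the guarantee for the optimization subroutine. The main step shows that, for each product, errors of order $x$ or more affect only $O(U\log T/x^2)$ periods in expectation. Integrating over $x$ finishes the analysis.
- We obtain the stronger bound $NM\hat p\,(128\sqrt{UT\log T}+3\varepsilon\sqrt T)$ for every $T\ge2$. It has no instance-dependent additive term, and it holds even when $\lambda=0$.

### 1.1. Literature Review

The model and both algorithms are due to Simchi-Levi et al. (2020), as is the comparison of policies through their optimistic revenues. Our proof differs from theirs in the following ways.

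- They split the regret on a confidence event for all parameters and analyze the two parts separately. We do not condition on such an event. Failed confidence bounds and insufficient data enter the same count.
- They sum confidence radii for four families of parameters, with an extra step for the add-on families that introduces $1/\lambda$. We sum no radii, and one lemma covers all the families.
- They analyze the subroutine through the Lipschitz continuity of an optimal value function. We only compare two objectives at a fixed policy.

**Combinatorial bandits with triggered arms.** The factor $1/\lambda$ is analogous to the inverse triggering probability in Chen et al. (2016). Wang and Chen (2017) removed that factor by observing that rarely observed parameters have little effect on the reward. Their proof groups actions by triggering probability. Liu et al. (2023) simplified it by replacing a triggering probability with the triggering event inside an expectation. Lemma 2 uses both the observation and the replacement. The theorems in these papers concern algorithms that re-optimize in every round and receive at most one sample per arm per round, so they do not directly cover UCB-Add-On.

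**UCB analysis.** Counting the periods in which an arm is under-sampled is the method of Auer et al. (2002). Russo and Van Roy (2013) bound a sum of confidence widths by counting the widths above each level. Adding slack to a confidence radius, so that the union bound over sample sizes becomes a geometric series, appears in Lattimore and Szepesvári (2020, Chapter 8). Episodes that end when a counter doubles appear in Jaksch et al. (2010). What we add is the combination of these devices into a single count, Lemma 3, that covers overestimation, underestimation, frozen estimates and batches together.

**Organization of the paper.** Section 2 sets up the model, and Section 3 bounds the error of the subroutine. Section 4 states the learning algorithm and proves the regret bound. Section 5 discusses two assumptions, and Section 6 concludes.

## 2. Model

There are $N\ge1$ core products, $M\ge1$ supportive products, and finite sets $\Omega_c,\Omega_s,\Omega_a$ of nonnegative prices. Put $\hat p=\max(\Omega_c\cup\Omega_s)$ and $U=\max\{|\Omega_c|,|\Omega_s|,|\Omega_a|\}$.

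A *policy* $\pi$ gives each core product $n$ a price $p_n\in\Omega_c$ and each supportive product $m$ a price $p_{N+m}\in\Omega_s$. It also selects at most $S$ supportive products and gives each a discount price $p'_{N+m}\in\Omega_a$ with $p'_{N+m}<p_{N+m}$. As in the original subroutine, products that are not selected need no discount price.

In each period, the primary demands are Bernoulli with means $\alpha_n(p_n)$ and $\alpha_{N+m}(p_{N+m})$. Each buyer of a core product then buys supportive product $m$ with probability $\beta'_{N+m}(p'_{N+m})$ if it is discounted, and with probability $\beta_{N+m}(p_{N+m})$ otherwise.

A *parameter* $i$ is a pair consisting of one of these demand functions and a price. We write $q(i)$ for the price and $\theta(i)\in[0,1]$ for the unknown purchase probability. The parameters fall into $N+2M$ groups:

- the *core* group $j=n$ contains the parameters of $\alpha_n$;
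- the *supportive* group $j=N+m$ contains those of $\alpha_{N+m}$;
- the *add-on* group $j=N+M+m$ contains those of both $\beta_{N+m}$ and $\beta'_{N+m}$.

Each group has at most $2U$ members. A policy $\pi$ activates exactly one parameter $\pi_j$ in group $j$, and $q(\pi_j)\le\hat p$.

For a vector $v$ indexed by the parameters, define the linear forms

$$
A(\pi,v)=\sum_{j\le N+M}q(\pi_j)v(\pi_j),\qquad
\Gamma(\pi,v)=\sum_{j\le N}v(\pi_j),\qquad
B(\pi,v)=\sum_{j>N+M}q(\pi_j)v(\pi_j).
$$

These are the primary revenue, the core demand, and the add-on revenue per core buyer. If $v$ has entries in $[0,1]$, then $0\le\Gamma\le N$ and $0\le B\le M\hat p$. The expected revenue per period under purchase probabilities $v$ is

$$
\mathcal R(\pi,v)=A(\pi,v)+\Gamma(\pi,v)\,B(\pi,v). \tag{2}
$$

Fix a maximizer $\pi^*$ of $\mathcal R(\cdot,\theta)$.

Let $\Pi_t$ be the policy used in period $t$, and let $Z_t\in\{0,\dots,N\}$ be the number of core products sold in that period. The retailer observes each active core or supportive parameter once, and each active add-on parameter $Z_t$ times. Every observation is a fresh Bernoulli draw. In particular, if $\mathcal H_t$ is the history before period $t$, then

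$$
\mathbf E[Z_t\mid\mathcal H_t]=\Gamma(\Pi_t,\theta). \tag{3}
$$

As usual, we realize the observations of parameter $i$ as the successive entries of an infinite i.i.d. Bernoulli$(\theta(i))$ sequence. Let $\bar X_k(i)$ be the mean of its first $k$ entries. The inequality of Hoeffding (1963) states that, for each fixed $k\ge1$ and $y>0$,

$$
\mathbf P\big[\,|\bar X_k(i)-\theta(i)|>y\,\big]\le2e^{-2ky^2}. \tag{4}
$$

## 3. Optimization Subroutine

We first recall the subroutine of Simchi-Levi et al. (2020) and prove the one property of it that we need. In its description, $\alpha,\beta,\beta'$ denote the entries of the input vector.

> **Algorithm 1.** *Input:* a vector $v$ with entries in $[0,1]$ and an integer $K\ge1$.
>
> **Part 1.** For each $\gamma\in\{0,1/K,\dots,N\}$ and each $m$, compute
> $$r_m(\gamma)=\max_{p\in\Omega_s}\ \{p\,\alpha_{N+m}(p)+\gamma p\,\beta_{N+m}(p)\},$$
> $$r'_m(\gamma)=\max_{p\in\Omega_s,\ p'\in\Omega_a,\ p'<p}\ \{p\,\alpha_{N+m}(p)+\gamma p'\beta'_{N+m}(p')\}.$$
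> Discount the products with the largest positive gains $r'_m(\gamma)-r_m(\gamma)$, taking at most $S$ of them. Let $V_{N+1}(\gamma)$ be $\sum_m r_m(\gamma)$ plus the selected gains.
>
> **Part 2.** Let $\hat\alpha_n(p)$ be a multiple of $1/K$ nearest to $\alpha_n(p)$. For $n=N,\dots,1$ and $\gamma\in\{0,1/K,\dots,n-1\}$, compute
> $$V_n(\gamma)=\max_{p\in\Omega_c}\ \{p\,\alpha_n(p)+V_{n+1}(\gamma+\hat\alpha_n(p))\}.$$
> Return a policy attaining $V_1(0)$.

**Lemma 1.** *The output $\hat\pi$ of Algorithm 1 satisfies $\mathcal R(\pi,v)-\mathcal R(\hat\pi,v)\le NM\hat p/K$ for every policy $\pi$.*

*Proof.* Let $\hat{\mathcal R}$ be the objective (2) with $\Gamma$ replaced by $\hat\Gamma=\sum_n\hat\alpha_n(p_n)$. Fix core prices with $\hat\Gamma=\gamma$. The best contribution of supportive product $m$ to $\hat{\mathcal R}$ is $r'_m(\gamma)$ with a discount and $r_m(\gamma)$ without one. Only the limit $S$ couples these products, so their best total is $V_{N+1}(\gamma)$. Unrolling Part 2 gives

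$$V_1(0)=\max_{p_1,\dots,p_N}\Big\{\sum_np_n\alpha_n(p_n)+V_{N+1}(\hat\Gamma)\Big\},$$

so $\hat\pi$ maximizes $\hat{\mathcal R}$. At every policy, $|\hat{\mathcal R}-\mathcal R|=|\hat\Gamma-\Gamma|\,B\le NM\hat p/(2K)$. Apply this at $\pi$ and at $\hat\pi$. ∎

## 4. Learning Algorithm and Regret Analysis

### 4.1. The learning algorithm

Let the *counter* $c_t(i)$ be the number of observations of parameter $i$ before period $t$. The algorithm runs in consecutive episodes, the first of which starts in period 1.

> **Algorithm 2 (UCB-Add-On).** *Input:* $\varepsilon>0$. In an episode that starts in period $s$:
>
> 1. Set $u_s(i)=1$ if $c_s(i)=0$. Otherwise set
> $$u_s(i)=\min\Big\{1,\ \bar X_{c_s(i)}(i)+\sqrt{2\log s/c_s(i)}\Big\}.$$
> 2. Run Algorithm 1 with $v=u_s$ and $K=\lceil\sqrt s/\varepsilon\rceil$.
> 3. Use the resulting policy until, at the end of a period, some counter has doubled, meaning that it has reached $\max\{1,2c_s(i)\}$.

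The original description leaves zero counters implicit, and we have used the standard conventions for them.

Let $s(t)$ be the first period of the episode that contains $t$. No counter has doubled in this episode before period $t$, so

$$
c_t(i)\le2c_{s(t)}(i)\quad\text{for every }i. \tag{5}
$$

A core group receives exactly one observation per period. Summing (5) over such a group gives $t-1\le2(s(t)-1)$, that is,

$$
t<2s(t). \tag{6}
$$

### 4.2. Regret analysis

The regret is $\mathrm{Regret}(T)=\sum_{t=1}^T\mathbf E[\mathcal R(\pi^*,\theta)-\mathcal R(\Pi_t,\theta)]$.

**Theorem 1.** *For every instance, every $\varepsilon>0$ and every $T\ge2$, UCB-Add-On satisfies*

$$
\mathrm{Regret}(T)\le NM\hat p\,\Big(128\sqrt{UT\log T}+3\varepsilon\sqrt T\Big).
$$

**Remark 1.** Since $\lambda\le1$, Theorem 1 implies (1), with an absolute constant.

We charge the regret to the groups. Let $O_{j,t}$ be the indicator that group $j$ is observed in period $t$. It equals $\mathbf 1\{Z_t\ge1\}$ for add-on groups and $1$ for the others. Write $\delta_t=u_{s(t)}-\theta$ and $y^+=\max\{y,0\}$. The *error* of group $j$ in period $t$ is

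$$
L_{j,t}=\big(-\delta_t(\pi^*_j)\big)^++O_{j,t}\,\big(\delta_t(\Pi_{t,j})\big)^+\ \in[0,2].
$$

Thus a group pays for underestimating the optimal parameter and, when it is observed, for overestimating the active one. Give core, supportive and add-on groups the weights $w_j=(M+1)\hat p$, $\hat p$ and $N\hat p$, respectively. Then

$$
\sum_jw_j=(2NM+N+M)\,\hat p\le4NM\hat p. \tag{7}
$$

Lemma 2 bounds the regret by the weighted errors, and Lemma 3 bounds the total error of a group.

**Lemma 2.** *For every period $t$,*

$$
\mathbf E[\mathcal R(\pi^*,\theta)-\mathcal R(\Pi_t,\theta)]\le NM\hat p\,\varepsilon\sqrt{2/t}+\sum_jw_j\,\mathbf E[L_{j,t}].
$$

*Proof.* Write $u=u_{s(t)}$. By (2) and linearity, every policy $\pi$ satisfies

$$
\mathcal R(\pi,u)-\mathcal R(\pi,\theta)=A(\pi,\delta_t)+B(\pi,u)\,\Gamma(\pi,\delta_t)+\Gamma(\pi,\theta)\,B(\pi,\delta_t). \tag{8}
$$

On the right, the coefficient of $\delta_t(\pi_j)$ is $q(\pi_j)+B(\pi,u)$ for a core group, $q(\pi_j)$ for a supportive group, and $\Gamma(\pi,\theta)q(\pi_j)$ for an add-on group. In each case it lies in $[0,w_j]$. Taking $\pi=\pi^*$ gives

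$$
\mathcal R(\pi^*,\theta)-\mathcal R(\pi^*,u)\le\sum_jw_j\big(-\delta_t(\pi^*_j)\big)^+. \tag{9}
$$

Lemma 1 and (6) give

$$
\mathcal R(\pi^*,u)-\mathcal R(\Pi_t,u)\le NM\hat p\,\varepsilon/\sqrt{s(t)}\le NM\hat p\,\varepsilon\sqrt{2/t}. \tag{10}
$$

Now take $\pi=\Pi_t$ in (8). The history $\mathcal H_t$ determines $\Pi_t$ and $\delta_t$. By (3), replacing $\Gamma(\Pi_t,\theta)$ with $Z_t$ therefore leaves the expectation unchanged. Since $Z_t\le N\,\mathbf 1\{Z_t\ge1\}$, the coefficient of $\delta_t(\Pi_{t,j})$ then lies in $[0,w_jO_{j,t}]$. Hence

$$
\mathbf E[\mathcal R(\Pi_t,u)-\mathcal R(\Pi_t,\theta)]\le\sum_jw_j\,\mathbf E\Big[O_{j,t}\big(\delta_t(\Pi_{t,j})\big)^+\Big]. \tag{11}
$$

Add (11) to the expectations of (9) and (10). ∎

**Lemma 3.** *For every group $j$ and every $T\ge2$, we have $\sum_{t=1}^T\mathbf E[L_{j,t}]\le32\sqrt{UT\log T}$.*

*Proof.* For $x>0$, let $Q(x)$ be the number of periods $t\le T$ with $L_{j,t}>4x$. We claim that

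$$
\mathbf E[Q(x)]\le16\,U\log T/x^2. \tag{12}
$$

Since $L_{j,t}\le2$, we may assume that $x\le1$. For each integer $s\ge1$, let $\mathcal E_s$ be the event that

$$
|\bar X_k(i)-\theta(i)|>x+\sqrt{2\log s/k}\quad\text{for some $i$ in group $j$ and some $k\ge1$.}
$$

By (4) and a union bound,

$$
\mathbf P[\mathcal E_s]\le2U\sum_{k\ge1}2s^{-4}e^{-2kx^2}=\frac{4U}{s^4(e^{2x^2}-1)}\le\frac{2U}{s^4x^2}.
$$

Set aside two kinds of periods $t\le T$.

- *Periods for which $\mathcal E_{s(t)}$ occurs.* By (6), at most $s$ periods have $s(t)=s$. The number of these periods is therefore at most $\sum_ss\,\mathbf 1\{\mathcal E_s\}$, whose expectation is at most $(2U/x^2)\sum_ss^{-3}\le3U/x^2$.
- *Periods with $O_{j,t}=1$ and $c_t(\Pi_{t,j})<4\log T/x^2$.* Each such period raises the counter of $\Pi_{t,j}$ by at least one. Their number is therefore at most $2U(4\log T/x^2+1)\le(8\log T+2)U/x^2$.

Consider any other period $t\le T$, and write $s=s(t)$. Since $\mathcal E_s$ does not occur, every $i$ in the group satisfies $u_s(i)\ge\theta(i)-x$. (This is trivial when $u_s(i)=1$.) So the first term of $L_{j,t}$ is at most $x$.

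The second term vanishes unless $O_{j,t}=1$. In that case, (5) gives $k:=c_s(\Pi_{t,j})\ge2\log T/x^2>0$. Using again that $\mathcal E_s$ does not occur, we get

$$
\delta_t(\Pi_{t,j})\le x+2\sqrt{2\log s/k}\le3x.
$$

Thus $L_{j,t}\le4x$, and only the periods set aside contribute to $Q(x)$. This gives $\mathbf E[Q(x)]\le(8\log T+5)U/x^2$, which proves (12) because $5<8\log2$.

Finally, $\sum_{t\le T}L_{j,t}=4\int_0^\infty Q(x)\,dx$ and $Q(x)\le T$. Therefore

$$
\sum_{t=1}^T\mathbf E[L_{j,t}]\le4\int_0^\infty\min\Big\{T,\ \frac{16\,U\log T}{x^2}\Big\}\,dx=32\sqrt{UT\log T}.\qquad∎
$$

*Proof of Theorem 1.* Sum Lemma 2 over $t\le T$. Then apply Lemma 3, the bound (7), and $\sum_{t\le T}\sqrt{2/t}\le3\sqrt T$. ∎

## 5. Discussion

### 5.1. Assumption on the episodes

The stopping rule enters the proof only through (5). Theorem 1 therefore also holds if episodes end earlier, by any rule based on the history. This includes re-optimizing in every period. It also includes the reading of the original rule under which an active zero counter counts as doubled after one period.

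### 5.2. Assumption on the add-on demand function

Simchi-Levi et al. (2020, Section 5.2) also allow $\beta'_{N+m}$ to depend on both the discount price and the original price. Lemma 1 is unaffected, because Algorithm 1 already enumerates pairs of prices. A policy still activates one parameter per group, and a group now has at most $U+U^2\le2U^2$ members. Theorem 1 thus holds for this variant with $U^2$ in place of $U$, again without $1/\lambda$.

## 6. Conclusions and Future Research Directions

The regret bound for UCB-Add-On follows from a rounding estimate, the identity (8) and the count (12). The argument also shows why rare core purchases do no harm: an overestimated add-on parameter is charged only in periods that produce new data about it.

The identity (8) relies on each core demand depending only on its own price. It would be useful to find an equally short analysis when customers substitute among core products, as in the multinomial logit model.
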